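# A Short Proof of the Counting and Sampling Lovász Local Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang, Yin, Zhang, and Zhou proved that the solutions of a constraint satisfaction problem can be approximately counted and exactly sampled, efficiently, whenever
$$4\mathrm e\,p(D+1)^2\le 1.$$
Here $p$ bounds the violation probabilities and $D$ the dependency degree. We give a short, self-contained proof of all three parts of their theorem: deterministic counting, randomized counting, and near-linear time exact sampling. The condition is unchanged, and the cost bounds are equal or better.

The proof replaces their nonlinear recursion by one signed series over the *records* of a stack-based resampling procedure. Truncating the series or sampling its terms gives the counting algorithms. The sampler inserts a constraint with at most one backward run and one forward run of the procedure.

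## 1. Introduction

The Lovász Local Lemma [EL75] guarantees that a constraint satisfaction problem (CSP) has a solution when $\mathrm e p(D+1)\le1$. Counting the solutions, or drawing one uniformly, needs a stronger hypothesis. Unless $\mathbf{NP}=\mathbf{RP}$, both tasks are intractable once $pD^2$ exceeds a sufficiently large constant [BGGGS19; LWYZZ26, Appendix A].

Algorithms under conditions of this type go back to Moitra [Moi19] and to Guo, Jerrum, and Liu [GJL19]. Later work reached roughly $pD^5\lesssim1$ for general CSPs [HWY22, HWY23], and an exponent approaching $2$ for atomic constraints over large domains [WY24]. Liu, Wang, Yin, Zhang, and Zhou [LWYZZ26] then obtained the optimal exponent $2$ for all CSPs.

Their proof writes the conditional violation probability of a constraint as an alternating sum over $2$-trees. Each term contains factors $1/(1-r)$, where $r$ is a conditional violation probability in a smaller instance. Much of the work lies in handling these reciprocals, which is done separately for each algorithm. This suggests a question:

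> *Is there a single expansion, with explicit terms, from which all three algorithms follow directly?*

### 1.1. Our Results

We give such an expansion. Let $\Phi=(V,\mathcal Q,\mathcal C)$ be a CSP with $n$ variables, $m$ constraints, and $Z_\Phi$ solutions. Its parameters are:

- $q\ge2$, the largest domain size;
- $k\ge2$, the largest number of variables in a constraint;
- $D\ge1$, the largest number of other constraints sharing a variable with a given one;
- $p$, the largest probability that a uniform assignment violates a given constraint.

Constraints are accessed through an *evaluation oracle*, which reports whether an assignment to the variables of a constraint satisfies it.

**Condition 1.1 (Counting and sampling LLL condition).** $4\mathrm e\,p(D+1)^2\le1$.

**Theorem 1.2 (Deterministic approximate counting).** *Under Condition 1.1, given $0<\varepsilon<1$, a deterministic algorithm computes $\widehat Z\in[(1-\varepsilon)Z_\Phi,(1+\varepsilon)Z_\Phi]$ using $(nD/\varepsilon)^{O(kD\log q)}$ time and oracle calls.*

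**Theorem 1.3 (Randomized approximate counting).** *Under Condition 1.1, a randomized algorithm computes such an estimate with probability at least $3/4$. In the worst case it makes $O(nD+(n/\varepsilon)^2)$ oracle calls and takes time $\widetilde O(knD^2+k(n/\varepsilon)^2)$.*

**Theorem 1.4 (Near-linear time exact sampling).** *Under Condition 1.1, a randomized algorithm outputs an exactly uniform solution. In expectation it makes $O(m)$ oracle calls and takes time $\widetilde O(n+kmD)$.*

These statements imply Theorems 1.2–1.4 of [LWYZZ26], where the last two running times are $\widetilde O(\mathrm{poly}(k,D,q)(n/\varepsilon)^2)$ and $\widetilde O(n+kmD^2)$.

### 1.2. Technical Overview

**Repair and its records.** Suppose a newly inserted constraint $c$ is violated. Suspend the constraints within distance two of $c$ by placing them on a stack. Redraw the variables of $c$ and its neighbors. Then restore the suspended constraints one at a time, repairing any violated one in the same way. A record of the run lists the test outcomes and the overwritten values.

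**Cancelling the bias.** Given a record and a solution, we can try to replay the run backward. If this always succeeded, every solution would be an equally likely output. It can fail in only one way: a constraint is found violated at the moment it was suspended. We cancel these failures with a second family of records, of opposite sign, in which that constraint is repaired too. The result is
$$\frac{\text{number of solutions without }c}{\text{number of solutions with }c}=1+\sum_w\operatorname{sgn}(w)\,a(w),$$
where $a(w)$ is a product of reciprocals of domain sizes. Each violation in a record costs a factor $p$ and creates at most $2D^2$ places for further violations, so the series converges geometrically.

**What is no longer needed.** None of the resulting algorithms is recursive. Deterministic counting needs no contraction estimate. Randomized counting averages variables in $\{0,\pm1\}$, so it needs no reciprocal estimator or second-moment induction. Sampling needs no constraint-removal procedure or retry loop. We also use neither the local lemma, nor its conditional form [HSS11], nor a bound on the number of $2$-trees.

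### 1.3. Related Work

**Counting and sampling at the $pD^2$ scale.** The closest work is [LWYZZ26], and we keep two of its ideas. The first is inclusion–exclusion at distance two from the violated constraints; our marked sets are $2$-trees in the sense of Alon [Alo91]. The second is to compensate for negative terms by proposing them with their exact weights and toggling one violated constraint. Inserting constraints one at a time follows [WY24].

Achlioptas [Ach26] and Jain, Mizgerd, and Pham [JMP26] gave approximate samplers and asymmetric extensions. Both use the recursion of [LWYZZ26] for counting, and both treat negative terms as reversed flows. Our rule for growing the redrawn region is that of [Ach26]. Pairing opposite terms, and storing values to undo a redraw, also appear in [JMP26]. What is new here is the series over whole records and the insertion step derived from it.

**Resampling records.** Depth-first repair, and its reconstruction from a record, come from Moser's entropy compression argument [Mos09, Tao09]. For extremal instances, where neighboring constraints are never violated together, resampling is unbiased without any correction [GJL19]; see also [KS11].

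**Bernoulli factories.** Lemma 5.2 is a linear Bernoulli factory, a known tool [NP05, Hub16]. We include a short construction to keep the paper self-contained. It borrows the rule "stop at stage $j$ with probability $1/j$" from the reciprocal test of [LWYZZ26], and its proof uses the standard mass-transport argument [Häg97].

## 2. Preliminaries and Notation

### 2.1. Constraint Satisfaction Problems

Each variable $v$ has a finite domain $Q_v$. For $\Lambda\subseteq V$, put $\mathcal Q_\Lambda=\prod_{v\in\Lambda}Q_v$, so that $\mathcal Q=\mathcal Q_V$. The restriction of $x\in\mathcal Q$ to $\Lambda$ is $x_\Lambda$.

A constraint $b$ has a nonempty scope $\mathrm{vbl}(b)$ and violation probability $p_b\le p$. For a set of constraints, $\mathrm{vbl}$ denotes the union of the scopes. Distinct constraints are *neighbors* if their scopes meet. A variable lies in at most $D+1$ scopes, so $m\le n(D+1)$.

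For $\mathcal F\subseteq\mathcal C$, let $\Omega_{\mathcal F}\subseteq\mathcal Q$ be the set of assignments satisfying $\mathcal F$, and let $Z(\mathcal F)=|\Omega_{\mathcal F}|$. Fix an order $c_1,\dots,c_m$ and put $\mathcal C_i=\{c_1,\dots,c_i\}$.

### 2.2. Constants

Set
$$M=2D^2,\qquad \delta=\frac1{M+1},\qquad d=\left\lceil\frac{2}{\delta(1-\delta)^M}\right\rceil .$$
Since $(1-\delta)^M>1/\mathrm e$, we have $d\le2\mathrm e(2D^2+1)+1\le4\mathrm e(D+1)^2$. Condition 1.1, assumed from now on, therefore gives
$$2p\le \frac2d\le\delta(1-\delta)^M. \tag{1}$$
This is our only use of the condition.

### 2.3. Computational Model

The model is that of [LWYZZ26]: a random-access machine with bit costs, fair random bits, and unit-cost oracle calls. Scopes and variable-incidence lists are part of the input. The notation $\widetilde O$ hides polylogarithmic factors in $m,n,q$ and, for counting, $1/\varepsilon$. We use near-linear time integer arithmetic. In particular, $D$ and $d$ are computed once, in time $\widetilde O(n+kmD)$.

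## 3. Record Expansion

Fix $c\in\mathcal F\subseteq\mathcal C$, and write $\mathcal F^-=\mathcal F\setminus\{c\}$.

### 3.1. Records and Their Weights

A *state* consists of a stack of distinct constraints of $\mathcal F$ and two disjoint subsets of the stack: the *marked* constraints $T$ and the *guards* $N$. Constraints of $\mathcal F$ not on the stack are *active*. Write $\Lambda=\mathrm{vbl}(T\cup N)$.

To *mark* the top constraint $b$, add it to $T$; then push its active neighbors, in the fixed order, and add them to $N$. The *initial state* is obtained from the empty state by pushing $c$ and marking it.

**Definition 3.1 (Record).** In a state with nonempty stack, exactly one of the following steps applies. Each step reads one letter.

- **Cut**, if some active constraint has a variable in $\Lambda$. Push the first such constraint $b$. On the letter $0$, do nothing more. On the letter $1$, mark $b$.
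- **Redraw**, if $T\neq\varnothing$ and no active constraint has a variable in $\Lambda$. The letter is any $y\in\mathcal Q_\Lambda$ that violates every member of $T$ and satisfies every member of $N$. Reset $T$ and $N$ to $\varnothing$, leaving the stack unchanged.
- **Check**, if $T=\varnothing$. Let $b$ be the top constraint. On the letter $0$, pop $b$. On the letter $1$, mark $b$.

A *record* is a finite word $w$ that can be read in this way from the initial state. It is *complete* if it leaves the stack empty. Let $t(w)\ge1$ be its number of marks, including the initial one. Its *weight* and *sign* are
$$a(w)=\prod_{\text{redraws of }w}\frac1{|\mathcal Q_\Lambda|},\qquad \operatorname{sgn}(w)=(-1)^{\#\{\text{cuts of }w\text{ with letter }1\}}.$$

For example, if $\mathcal F=\{c\}$, the complete records are $y_1\,1\,y_2\,1\cdots y_t\,0$ with every $y_i$ violating $c$. They are all positive and have total weight $p_c/(1-p_c)$.

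Nothing is popped while $T\ne\varnothing$, so no member of $T$ has an active neighbor. A constraint joining a nonempty $T$ was active just before. Hence **the members of $T$ have disjoint scopes**.

**Lemma 3.2 (Size of a record).** *A record with $t$ marks has $t-1$ ones, at most $Mt$ zeros, and at most $t$ redraws. Its redraw letters contain at most $k(D+1)t$ values in total.*

*Proof.* Each $1$ makes a mark, each mark creates at most $D$ guards, and each redraw clears a nonempty set of marks. This gives every claim except the bound on zeros.

A constraint that is cut is a neighbor of a guard. Charge the cut to the mark that created this guard. The guard has at most $D-1$ neighbors besides the marked constraint, and each is cut at most once before $N$ is reset. So there are at most $D(D-1)t$ cuts.

The number of pushes is then at most $1+Dt+D(D-1)t=1+D^2t$. Each zero is a cut or a pop, so there are at most $(2D^2-D)t+1\le Mt$ zeros. ∎

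Let $\mathcal R$ be the set of complete records. For $j\ge1$, let $\mathcal R_j$ be the set of records that end with their $j$th redraw.

**Lemma 3.3 (Geometric decay).** *If $\mathcal W$ is $\mathcal R$ or some $\mathcal R_j$, then*
$$\sum_{w\in\mathcal W}2^{t(w)}a(w)\le\delta.$$

*Proof.* The *shape* of a record is obtained by replacing each redraw letter by $*$. The states visited depend only on the shape.

Fix a shape occurring in $\mathcal W$, with $t$ marks and $z$ zeros. By disjointness of scopes, the letters allowed at a redraw form at most a $p^{|T|}$ fraction of $\mathcal Q_\Lambda$. Every mark is cleared by exactly one redraw, so the records of this shape have total weight at most $p^t$. By (1) and Lemma 3.2, they contribute at most
$$(2p)^t\le\delta^t(1-\delta)^{Mt}\le\delta\cdot\delta^{t-1}(1-\delta)^{z}.$$

Now grow a random shape, writing $*$ at each redraw and letting each bit be $1$ independently with probability $\delta$. It begins with our fixed shape with probability $\delta^{t-1}(1-\delta)^z$. No shape in $\mathcal W$ is a proper prefix of another, so these probabilities sum to at most $1$. ∎

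### 3.2. Repairing and Rewinding

Let $\mathrm{Fit}(w)$ be the set of $x\in\mathcal Q$ that, in the state after $w$, satisfy all active constraints and guards and violate all marked constraints. A *pair* is a tuple $(w,x)$ with $x\in\mathrm{Fit}(w)$. We call it complete, positive, or negative if $w$ is. For the empty record and for complete records,
$$\mathrm{Fit}(\varnothing)=\Omega_{\mathcal F^-}\setminus\Omega_{\mathcal F},\qquad \mathrm{Fit}(w)=\Omega_{\mathcal F}\quad(w\in\mathcal R).$$

Marking $b$ adds only the requirement that $b$ be violated, since the new guards were active before. So if the step after $w$ is a cut or check of $b$, then
$$\begin{aligned}\text{cut:}&\quad \mathrm{Fit}(w0)=\mathrm{Fit}(w)\sqcup\mathrm{Fit}(w1),\\ \text{check:}&\quad \mathrm{Fit}(w)=\mathrm{Fit}(w0)\sqcup\mathrm{Fit}(w1).\end{aligned}\tag{2}$$
In each line, $b$ is satisfied on the first part and violated on the second.

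A pair $(u,x)$ is a *source* if $u$ is empty or ends with a cut of a constraint that $x$ violates. By (2), the nonempty sources come in *twins*
$$(w0,x)\quad\text{and}\quad(w1,x),\qquad x\in\mathrm{Fit}(w1).$$
Twins have equal weights and opposite signs.

> **Algorithm 1: $\mathsf{Repair}(w,x)$.** Until $w$ is complete, take the *forward step* that applies:
> - at a cut, append $0$;
> - at a redraw, append $x_\Lambda$, then replace $x_\Lambda$ by fresh uniform values;
> - at a check of $b$, append $0$ if $x$ satisfies $b$, and $1$ otherwise.
>
> Return $(w,x)$.

> **Algorithm 2: $\mathsf{Rewind}(w,x)$.** Until $(w,x)$ is a source, take a *backward step*: delete the last letter of $w$, and if it is an assignment $y\in\mathcal Q_\Lambda$, set $x_\Lambda\gets y$.
>
> Return $(w,x)$.

Rewinding preserves the sign, because a pair ending in a cut with letter $1$ is always a source.

**Lemma 3.4 (Inversion).** *From any source $(u,x)$, $\mathsf{Repair}$ terminates almost surely. It returns a complete pair $(w,x')$ with probability $a(w)/a(u)$ if $\mathsf{Rewind}(w,x')=(u,x)$, and with probability $0$ otherwise. In particular,*
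$$\sum_{\substack{(w,x')\text{ complete}\\ \mathsf{Rewind}(w,x')=(u,x)}}a(w)=a(u).\tag{3}$$

*Proof.* We claim that a forward step from a pair always produces a non-source pair. We also claim that every non-source pair arises in this way from exactly one pair, namely the result of its backward step. Consider the step that follows a record $w$.

- *Cut.* By (2), the non-source pairs with record $w0$ or $w1$ are exactly the pairs $(w0,x)$ with $x\in\mathrm{Fit}(w)$. Each is reached from $(w,x)$ with probability $1$.
- *Check.* By (2), each $x\in\mathrm{Fit}(w)$ fits exactly one of $w0,w1$, and no other assignment fits either. The forward step chooses that extension with probability $1$.
- *Redraw.* An assignment fits $wy$ exactly when it satisfies the active constraints, which do not involve $\Lambda$. It fits $w$ exactly when, in addition, its restriction to $\Lambda$ is an allowed letter. So forward steps produce pairs, and the only predecessor of a pair $(wy,x')$ is obtained by writing $y$ on $\Lambda$. That step has probability $1/|\mathcal Q_\Lambda|$.

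This proves both claims. In each case the probability of the step is the new weight divided by the old. Hence a pair $(w,x')$, complete or not, can be visited from just one source, $(u,x)=\mathsf{Rewind}(w,x')$, and along just one path. That path has probability $a(w)/a(u)$.

It remains to prove termination. By Lemma 3.3, the run visits a record in $\mathcal R_j$ with probability at most $|\mathcal Q|\,\delta2^{-j}/a(u)$, which tends to $0$ as $j\to\infty$. So it almost surely makes finitely many redraws. A stretch without redraws is finite: it consists of at most $m$ pops, then at most one marking check, then at most $m$ cuts. ∎

### 3.3. The Expansion

**Lemma 3.5 (Record expansion).** *Let $\rho_{\mathcal F,c}=\sum_{w\in\mathcal R}\operatorname{sgn}(w)\,a(w)$. Then*
$$Z(\mathcal F^-)=(1+\rho_{\mathcal F,c})\,Z(\mathcal F).$$

*Proof.* Multiply (3) by $\operatorname{sgn}(u)$ and sum over all sources. The sums converge absolutely by Lemma 3.3. On the left, each complete pair occurs once with its own sign, giving $\rho_{\mathcal F,c}Z(\mathcal F)$. On the right, twins cancel, leaving $|\mathrm{Fit}(\varnothing)|=Z(\mathcal F^-)-Z(\mathcal F)$. ∎

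Write $\rho_i=\rho_{\mathcal C_i,c_i}$. By induction on $i$, the lemma gives $Z(\mathcal C_i)>0$. Since $Z(\mathcal C_{i-1})\ge Z(\mathcal C_i)$, we obtain
$$Z_\Phi=\frac{|\mathcal Q|}{\prod_{i=1}^m(1+\rho_i)},\qquad\rho_i\ge0.\tag{4}$$

**Remark 3.6 (Efficient implementation).** Our algorithms use only $\mathcal F=\mathcal C_i$, so one index comparison and one stack flag tell whether a constraint is active. When a constraint enters $T\cup N$, scan the incidence lists of its variables to update $\Lambda$ and a priority queue of candidates for cutting. This takes $O(kD^2)$ operations per mark. Update assignments in place, and keep an undo list for backward steps and for discarding a record.

By Lemma 3.2, building or rewinding a record with $t$ marks then takes $O(D^2t)$ oracle calls and $\widetilde O(kD^2)\,t^2$ time. The second factor $t$ covers the cost of addressing a long record.

## 4. Deterministic Approximate Counting

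*Proof of Theorem 1.2.* Let $L=\lceil\log_2(2m/\varepsilon)\rceil$. Define $\hat\rho_i$ by keeping, in the series for $\rho_i$, only the records with at most $L$ marks. Output $\widehat Z=|\mathcal Q|/\prod_i(1+\hat\rho_i)$.

By Lemma 3.3, $|\hat\rho_i-\rho_i|\le2^{-L}\le\varepsilon/(2m)$. Hence (4) gives
$$1-\frac\varepsilon2\le\frac{Z_\Phi}{\widehat Z}=\prod_{i=1}^m\frac{1+\hat\rho_i}{1+\rho_i}\le \mathrm e^{\varepsilon/2},$$
which implies the required accuracy.

To compute $\hat\rho_i$, list all records with at most $L$ marks by depth-first search. By Lemma 3.2, their shapes have length at most $(M+2)L$ and at most $2L$ nonzero letters. So there are $(D+1)^{O(L)}$ shapes. Each shape has at most $q^{k(D+1)L}$ records, and the same number bounds the candidate letters to test at a redraw.

Each weight has $O(kDL\log q)$ bits. With exact rational arithmetic, the total cost is therefore polynomial in $n$, $m$, and $q^{kDL}$. As $m\le n(D+1)$, this is $(nD/\varepsilon)^{O(kD\log q)}$. ∎

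## 5. Randomized Approximate Counting

### 5.1. Weighted Record Proposals

Both randomized algorithms use the following procedure.

**Lemma 5.1 (Correctness and efficiency of $\mathsf{Propose}$).** *The procedure $\mathsf{Propose}(\mathcal F,c)$ returns each $w\in\mathcal R$ with probability exactly $a(w)$, and returns $\bot$ otherwise. In expectation it makes $O(1)$ oracle calls and takes time $\widetilde O(k)$.*

The procedure grows the random shape from the proof of Lemma 3.3. To fill in the redraw letters, it uses a subroutine constructed in Section 5.2.

**Lemma 5.2 (Boosted violations).** *The procedure $\mathsf{Boost}(b)$ returns each violating assignment of $b$ with probability $(d/2)/|\mathcal Q_{\mathrm{vbl}(b)}|$, and returns $\bot$ otherwise. In expectation it makes $O(D^2)$ oracle calls and takes time $\widetilde O(kD^2)$.*

> **Algorithm 3: $\mathsf{Propose}(\mathcal F,c)$.**
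> 1. With probability $1-\delta$, return $\bot$.
> 2. Build a record $w$ from the initial state until it is complete, as follows.
>    - Whenever a constraint $b$ is marked, including at the initial mark, set $\tau_b\gets\mathsf{Boost}(b)$. If $\tau_b=\bot$, return $\bot$.
>    - At a cut or check, append $1$ with probability $\delta$, and $0$ otherwise.
>    - At a redraw, extend $(\tau_b)_{b\in T}$ to $y\in\mathcal Q_\Lambda$ by uniform values. If $y$ violates a guard, return $\bot$; otherwise append $y$.
> 3. If $w$ has $t$ marks and $z$ zeros, put $\kappa=(d\delta/2)^t(1-\delta)^z$. Return $w$ with probability $1/\kappa$, and $\bot$ otherwise.

*Proof of Lemma 5.1, assuming Lemma 5.2.* By (1) and $z\le Mt$, we have $\kappa\ge1$, so line 3 is well defined.

*Correctness.* Fix $w\in\mathcal R$. Passing line 1 and choosing the bits of $w$ contribute a factor $\delta^t(1-\delta)^z$. Since the scopes in $T$ are disjoint, each redraw letter contributes $(d/2)^{|T|}/|\mathcal Q_\Lambda|$. Thus $w$ reaches line 3 with probability $\kappa\,a(w)$, and is returned with probability $a(w)$.

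*Efficiency.* Each call to $\mathsf{Boost}(b)$ succeeds with probability $dp_b/2\le1/2$. A $j$th mark is therefore made with probability at most $\delta2^{1-j}$. By Lemma 5.2 and Remark 3.6, the expected cost is $O(\delta D^2)=O(1)$ oracle calls and $\widetilde O(1+\delta kD^2)=\widetilde O(k)$ time. This includes line 3, whose numbers have $\widetilde O(D^2)\,t$ bits. ∎

### 5.2. Boosting a Violation

> **Algorithm 4: $\mathsf{Boost}(b)$.** Set $j\gets1$ and $h\gets d$. While $h>0$:
> 1. Set $h\gets h-1$ and draw a uniform $\tau\in\mathcal Q_{\mathrm{vbl}(b)}$.
> 2. If $\tau$ violates $b$, set $j\gets j+1$ and $h\gets h+d-1$, and then return $\tau$ with probability $1/j$.
>
> If the loop ends, return $\bot$.

*Proof of Lemma 5.2.* Consider bond percolation with parameter $p_b$ on the infinite $d$-regular tree. Without its early returns, the procedure explores the open cluster of a root $o$. Each draw tests one edge, $j$ counts the vertices found, and $h$ counts their untested edges. The cluster size $K$ is almost surely finite, since $(d-1)p_b<1$.

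*Correctness.* Given $K$, the procedure returns $\bot$ with probability $\prod_{j=2}^K(1-1/j)=1/K$. Let $\deg$ count the open edges at a vertex, and write $o\leftrightarrow v$ if $v$ is in the cluster. Some automorphism of the tree exchanges $o$ with any given vertex $v$, and the cluster has $K-1$ edges. Therefore
$$dp_b=\mathbb E[\deg o]=\sum_v\mathbb E\!\left[\mathbf 1_{o\leftrightarrow v}\frac{\deg o}{K}\right]=\sum_v\mathbb E\!\left[\mathbf 1_{o\leftrightarrow v}\frac{\deg v}{K}\right]=2\,\mathbb E\!\left[1-\frac1K\right].$$
So an assignment is returned with probability $dp_b/2$. All $p_b|\mathcal Q_{\mathrm{vbl}(b)}|$ violating assignments are treated alike, which gives the stated law.

*Efficiency.* Let $K'$ be the cluster size after one edge at $o$ is deleted. For $i\ge2$, put $\lambda=1-1/i$ and $s=1-\mathbb E[\lambda^{K'}]$. The branching property and $p_b\le1/d$ give
$$1-s=\lambda(1-p_bs)^{d-1}\ge\lambda(1-s/d)^{d-1}\ge\lambda \mathrm e^{-s}.$$
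Hence $\lambda\le(1-s)\mathrm e^s\le1-s^2/2$, and so
$$(1-1/\mathrm e)\Pr[K'\ge i]\le s\le\sqrt{2/i}.$$
Since $K$ is at most the sum of two copies of $K'$, we get $\Pr[K\ge i]=O(i^{-1/2})$.

The final value $J$ of the counter $j$ thus satisfies $\Pr[J\ge i]=\Pr[K\ge i]/(i-1)=O(i^{-3/2})$. In particular, $\mathbb E[J^{4/3}]=O(1)$. The procedure makes at most $dJ$ draws, with counters of $O(\log(dJ))$ bits. As $d=O(D^2)$, both cost bounds follow. ∎

### 5.3. Proof of Theorem 1.3 (Randomized Approximate Counting)

Let $\xi_i$ be the sign of the record returned by $\mathsf{Propose}(\mathcal C_i,c_i)$, or $0$ if it returns $\bot$. By Lemmas 5.1 and 3.3,
$$\mathbb E[\xi_i]=\rho_i,\qquad\mathbb E[\xi_i^2]\le\delta.$$
Let $\bar\xi_i$ be the average of $L=\lceil64m\delta/\varepsilon^2\rceil$ copies of $\xi_i$, with all $mL$ calls independent. Put $Y=\prod_i(1+\bar\xi_i)$. By (4), $\mathbb E[Y]=|\mathcal Q|/Z_\Phi$ and
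$$\frac{\operatorname{Var}[Y]}{\mathbb E[Y]^2}\le\left(1+\frac\delta L\right)^m-1\le \mathrm e^{\varepsilon^2/64}-1\le\frac{\varepsilon^2}{32}.$$
Output $|\mathcal Q|/Y$, or $0$ if $Y=0$. By Chebyshev's inequality, $|Y/\mathbb E[Y]-1|\le\varepsilon/2$ with probability at least $7/8$. In that case the output has the required accuracy.

Since $m\le n(D+1)$, the number of proposals is $mL=O(nD+(n/\varepsilon)^2)$. Computing the products along balanced binary trees takes time $\widetilde O(n+m)$. With Lemma 5.1 and the preprocessing, both stated cost bounds hold in expectation.

Finally, abort if either cost exceeds $16$ times its bound. By Markov's inequality, the total failure probability is at most $\frac18+\frac1{16}+\frac1{16}=\frac14$. ∎

## 6. Near-Linear Time Exact Sampling

### 6.1. Exact Sampling by Constraint Insertion

We will start $\mathsf{Repair}$ from every positive source with probability proportional to its weight. Assignments that violate $c$ supply the empty sources. The other positive sources are obtained as twins of negative ones.

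> **Algorithm 5: $\mathsf{Insert}(\mathcal F,c;X)$**, for $X\in\Omega_{\mathcal F^-}$.
> 1. If $X$ violates $c$, run $\mathsf{Repair}(\varnothing,X)$ and return the resulting assignment.
> 2. Set $w\gets\mathsf{Propose}(\mathcal F,c)$. Unless $w$ is a negative record, return $X$.
> 3. Run $\mathsf{Repair}$ from the twin of $\mathsf{Rewind}(w,X)$ and return the resulting assignment.

The source found in line 3 is negative, hence nonempty. Its twin is obtained by flipping its last bit.

**Lemma 6.1 (Correctness and efficiency of $\mathsf{Insert}$).** *If $X$ is uniform on $\Omega_{\mathcal F^-}$, then $\mathsf{Insert}(\mathcal F,c;X)$ is uniform on $\Omega_{\mathcal F}$. In expectation the call makes $O(1)$ oracle calls and takes time $\widetilde O(k)$.*

*Proof of Theorem 1.4, assuming Lemma 6.1.* Draw $X$ uniformly from $\mathcal Q$, and set $X\gets\mathsf{Insert}(\mathcal C_i,c_i;X)$ for $i=1,\dots,m$. By induction, $X$ is uniform on $\Omega_{\mathcal C_i}$ after step $i$. The expected cost is $O(m)$ oracle calls and $\widetilde O(n+km)$ time, in addition to the $\widetilde O(n+kmD)$ preprocessing. ∎

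### 6.2. Analysis of an Insertion

*Proof of Lemma 6.1.* Write $Z^-=Z(\mathcal F^-)$. Let $A_+$ and $A_-$ be the total weights of the positive and the negative complete records.

*Correctness.* By Lemma 5.1, each negative complete pair $(w,x)$ enters line 3 with probability $a(w)/Z^-$. By (3), rewinding then produces each negative source $(u,x)$ with probability $a(u)/Z^-$.

Taking twins is a weight-preserving bijection from the negative sources to the nonempty positive sources. Line 1 supplies each empty source with probability $1/Z^-=a(\varnothing)/Z^-$. Altogether, $\mathsf{Repair}$ is started from each positive source $(u,x)$ with probability $a(u)/Z^-$, and from no other pair.

By Lemma 3.4, it therefore ends at each positive complete pair $(w,x)$ with probability $a(w)/Z^-$, and never at a negative one. So lines 1 and 3 together return a given $x\in\Omega_{\mathcal F}$ with probability $A_+/Z^-$. Line 2 returns it with probability $(1-A_-)/Z^-$. Neither number depends on $x$, and the procedure terminates almost surely. The output is therefore uniform.

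*Efficiency.* There is one test of $c$ and at most one call to $\mathsf{Propose}$. We have just seen that a complete record $w$ is the input of $\mathsf{Rewind}$ (if negative) or the output of $\mathsf{Repair}$ (if positive) with probability $a(w)Z(\mathcal F)/Z^-\le a(w)$. By Lemma 3.3,
$$\sum_{w\in\mathcal R}a(w)\,D^2\,t(w)^2=O(\delta D^2)=O(1).$$
Remark 3.6 and Lemma 5.1 now give both bounds. ∎

## 7. Conclusions and Open Problems

The counting and sampling local lemma follows from two properties of resampling records. Their weights decay geometrically, and the obstructions to rewinding them cancel in pairs. Two questions remain.

- Do constraint-dependent versions of $\delta$ give an exact sampler under the asymmetric conditions of [Ach26, JMP26]?
- A suspended constraint can create a branch both when it is cut and when it is checked. These branches have opposite signs, but Lemma 3.3 ignores signs. Can cancellation between them substantially improve the constant in Condition 1.1?

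## AI Methodology

This paper was produced by an AI system. Its proofs have not been machine-checked or refereed.
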